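\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Lifetime and diffuse emission of black hole remnants with an area gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
If area is quantized, a Planck-size remnant may be unable to radiate gradually, so that it can only decay in a single leap. The time this takes has been estimated as $m^4$, where $m$ is the mass of the parent hole. We study the leap non-perturbatively, for a remnant at rest with an arbitrary interior and bounded multipole couplings to photons and gravitons. We prove that the lifetime is at least a constant times $e^{S}$, where $S\sim4\pi m^2$ is the stored entropy. If the internal states have exactly the same mass, the lifetime is at least $\exp(cS^{3/2})$. Explicit models show that both exponents are optimal. The diffuse radiation from a population of these remnants is suppressed by $e^{-S}$.
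\end{abstract}

\maketitle

\section{Introduction}

A black hole that evaporates down to the Planck scale may survive as a remnant holding the information missing from the Hawking radiation \cite{MacGibbon,ACN,Chen,WH}. The lifetime of this object decides how brightly it shines and whether it can be present today. Here we determine how short the lifetime can be when the remnant is protected by an area gap.

Let $m$ be the initial mass of the parent hole and $S\sim4\pi m^2$ the entropy left in the remnant, in Planck units. The main results on the lifetime $\tau$ are the following.
{\bf\textit{(i)}}~Releasing the entropy $S$ with unit energy takes a time at least of order $m^4$ \cite{CW,Preskill}. Bianchi, Brandsema, Czuprynski and Paraizo have turned this estimate into an inequality for conformal vacua of a spherically symmetric scalar field \cite{Bianchi}.
{\bf\textit{(ii)}}~The same authors found that a variational condition of metastability selects a flux profile of duration $e^{\gamma m^2}$. This is a particular solution and not a lower bound, and the variational problem leaves $\gamma$ free.
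{\bf\textit{(iii)}}~The evolution of the interior volume of a white hole suggests $\tau\sim m^5$ \cite{MD}.
{\bf\textit{(iv)}}~Aharonov, Casher and Nussinov noted that each of $n\sim S$ soft quanta has an overlap of order $n^{-3}$ with a Planck-size source \cite{ACN,Giddings}. For simultaneous emission this suggests $\ln\tau\sim S\ln S$. The argument is heuristic and concerns one decay channel.
{\bf\textit{(v)}}~Kazemian, Pascual, Rovelli and Vidotto argued that the area gap of Loop Quantum Gravity \cite{RS} forbids gradual emission \cite{KPRV}. They proposed a single leap into about $m^2$ photons of frequency $m^{-2}$, set its rate to $m^{-4}$ by correspondence with the gradual process, and computed the resulting diffuse background.

Barrau et al.\ have recently stressed that abundant soft emission is in tension with the area gap, and that the lifetime needs a derivation going beyond heuristic arguments \cite{Barrau}.

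We give such a derivation in a class of Hamiltonian models. We adopt the single-leap hypothesis of \cite{KPRV} and leave the interior of the remnant arbitrary. We find
\be
\tau\ \ge\ c\,e^{S},
\label{main1}
\ee
and, if all the internal states have the same mass,
\be
\tau\ \ge\ \exp\!\big(c\,S^{3/2}\big),
\label{main2}
\ee
with $c>0$ independent of the interior. The first bound is optimal up to a factor $S$, and the second up to the value of $c$. Thus the gap makes an exponential lifetime compulsory and fixes its minimal exponent. Exact quantization of the mass gives a lifetime $\exp(c\,m^3)$, longer than all the estimates above. The overlap estimate \textit{(iv)} turns out to be too long in the first case and too short in the second.

The mechanism behind \eqref{main1} is familiar from compound nuclei, where many levels share the width supplied by a few open channels \cite{Moldauer,Simonius}. The idea that most interior states of a remnant decouple from a local interaction is also old \cite{BOS}. The difficulty is that massless fields offer infinitely many channels: the remnant could transfer its information to virtual soft quanta and then leap. We control this process to all orders, with a phase space bound in the spirit of Buchholz--Wichmann nuclearity \cite{BW}.

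The bounds imply that remnants of light primordial holes are stable and dark, as required in dark matter scenarios such as \cite{DCV}. We work with an isolated remnant at a fixed position in flat space. We do not derive the model from full quantum gravity, and we make no claim about remnants that do radiate gradually.

\section{The model}

We divide the system into a Planck-size core and the radiation field. The core is either in a Hilbert space $\cK$ of states with a horizon, which may be infinite dimensional, or in a space $\cK_0$ of states without one. The field is expanded in photon and graviton multipoles. Each multipole channel $\alpha=1,\dots,\kappa$ has one-particle space $L^2(\mathbb{R}_+,d\omega)$. We write $\cF$ for the Fock space, $H_f$ for the free energy operator and $N$ for the number of quanta. On $(\cK\oplus\cK_0)\otimes\cF$ the Hamiltonian is
\be
H=\begin{pmatrix}H_r&V^\dagger\\ V&H_0\end{pmatrix},
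\ee
and $\Pi$ is the projector on $\cK\otimes\cF$. The block $H_r$ evolves the remnant while it exists, and $V$ is the leap. We make three hypotheses.

{\bf\textit{(a)}} \emph{The remnant is a small source.} We take
\be
H_r=H_c+H_f+\sum_\alpha\big[J_\alpha\, a^\dagger(g_\alpha)+J_\alpha^\dagger\, a(g_\alpha)\big].
\label{Hr}
\ee
Here $H_c\ge0$ is any self-adjoint operator on $\cK$. The multipole moments $J_\alpha$ are any operators on $\cK$ with $\|J_\alpha\|\le j_\alpha$, and the $j_\alpha$ need not be small. The form factor $g_\alpha$ belongs to channel $\alpha$. It is analytic near the sector $|\arg\omega|\le\pi/6$, $\omega\neq0$, where it obeys
\be
|g_\alpha(\omega)|\le\min\big(|\omega|^{3/2},|\omega|^{-3/2}\big).
\label{g}
\ee
A Gaussian source of Planck width has $g\propto\omega^{\ell+1/2}e^{-\omega^2/2}$ in the multipole $\ell$. This is of the required form because photons and gravitons have $\ell\ge1$. The block $H_0$ has the same structure, with $\cK_0$ in place of $\cK$.

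{\bf\textit{(b)}} \emph{The leap acts through the core.} We take
\be
V=\sum_{b=1}^{r}v_b\,|\xi_b\rangle\langle\chi_b|\otimes O_b,\qquad v=\sum_b|v_b|,
\label{V}
\ee
with unit vectors $\xi_b\in\cK_0$ and $\chi_b\in\cK$. Each $O_b$ is $a(g_\alpha)$, $a^\dagger(g_\alpha)$, or an arbitrary operator on $\cF$ of norm at most one. This expresses the fact that a Planck-size region \emph{without} a horizon has few states. Indeed, if $\dim\cK_0=d$, every Hamiltonian of the form \eqref{Hr} on $\cK\oplus\cK_0$ with bounded off-diagonal core operators gives \eqref{V} with $r\le d(2\kappa+1)$.

{\bf\textit{(c)}} \emph{The remnant does not radiate before it leaps.} Its internal states span a space $\cG$ of dimension $D=e^S$, which has a basis of eigenvectors of $H_r$ with energies of modulus at most $\mu$. This is the single-leap hypothesis. It holds in particular if the gap puts the remnant at the lowest energy that a state with a horizon can have. It also allows unequal masses, provided the differences cannot be radiated.

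All couplings are infinitesimally bounded relative to $H_f$, so $H$ is self-adjoint. Below, $c$ and $C$ denote positive constants that depend only on $\kappa,r,v,j_\alpha$ and $\mu$. They do not depend on $S$ or on the interior.

Entanglement with the Hawking radiation leaves the remnant in the state $\varrho=P_\cG/D$, where $P_\cG$ projects on $\cG$. The probability that the horizon is gone at time $t$ is
\be
p(t)=\Tr\big[(1-\Pi)\,e^{-iHt}\varrho\, e^{iHt}\big].
\ee
The lifetime $\tau$ is the first time at which $p=1/2$. We use $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\subsection{The cloud of virtual quanta}

A stationary remnant is dressed by virtual quanta, which can be left behind as radiation when it leaps. We first need to know how many different clouds are possible.

In Appendix \ref{app:cloud} we construct an orthonormal basis of field modes, labelled by $k$, which does not depend on the core. In each channel $\alpha$ it has $2(2s+1)$ modes at each level $s=0,1,2,\dots$. To each such mode we assign the number
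\be
y_k=4\sqrt{j_\alpha}\;2^{-s/2}.
\label{y}
\ee
Let $\bn=(n_k)$ be a list of occupation numbers with finite total $|\bn|$, and let $Q_\bn=1\otimes|\bn\rangle\langle\bn|$. Let $P$ project on the closed span of \emph{all} eigenvectors of $H_r$. We prove there that
\be
\|Q_\bn P\|\le 2^{-|\bn|/2}\,u_\bn,\qquad u_\bn=\prod_k\frac{y_k^{\,n_k}}{(n_k!)^{1/4}}.
\label{cloud}
\ee
The physical reason is that a stationary state contains neither incoming nor outgoing radiation, and almost every mode is one or the other.

The weights $u_\bn$ decrease quickly. For $z\ge1$ and $0<q\le1$, Appendix \ref{app:sums} gives
\begin{align}
\sum_\bn z^{|\bn|}u_\bn&\le\exp\sum_\alpha\big(320\,z\sqrt{j_\alpha}+4600\,z^4j_\alpha^2\big),\label{sum1}\\
\sum_\bn u_\bn^{\,q}&\le e^{C/q^2}.\label{sum2}
\end{align}

Each term of \eqref{V} has rank at most one when multiplied by $Q_\bn$. Moreover $\|g_\alpha\|\le1$, so that $\|O_b|\bn\rangle\|\le\sqrt{|\bn|+1}\le2^{|\bn|/2}$. Therefore
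\be
\operatorname{rank}VQ_\bn P\le r,\qquad \|VQ_\bn P\|_1\le v\,u_\bn.
\label{terms}
\ee
Summing over $\bn$ we obtain
\be
\|VP\|_1\le\Gamma\equiv v\exp\sum_\alpha\big(320\sqrt{j_\alpha}+4600\,j_\alpha^2\big).
\label{Gamma}
\ee
The total strength of the leap is thus bounded, however many internal states share it.

This also bounds the many-photon vertex of \cite{KPRV}. Suppose that $V$ is at most linear in the field, and let $Q_{>n}$ project on states with more than $n$ quanta. Only terms with $|\bn|\ge n$ contribute to $Q_{>n}VP$. Taking $z=n^{1/4}$ in \eqref{sum1} gives
\be
\|Q_{>n}VP\|_1\le v\,(C/n)^{n/4}.
\ee
This is a rigorous form of the suppression anticipated in \cite{ACN}, summed over all internal states.

\subsection{Exponential lifetime}

The difference between the true evolution and the evolution without the leap is
\begin{align}
X(t)&=\big(e^{-iHt}-e^{-iH_rt}\big)P_\cG\nonumber\\
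&=-i\int_0^t\! ds\; e^{-iH(t-s)}\,VP_\cG\, e^{-iH_rs},
\label{Duhamel}
\end{align}
where we have used hypothesis \textit{(c)} to commute $P_\cG$ with $H_r$. Define $\cN(t)=\|X(t)\|_1$. The operator $Z=(1-\Pi)e^{-iHt}P_\cG$ equals $(1-\Pi)X(t)$ and has norm at most one. Hence
\be
p(t)=\frac{\|Z\|_2^2}{D}\le\frac{\|Z\|_1}{D}\le e^{-S}\,\cN(t).
\label{pN}
\ee
So $\cN(t)$ bounds the number of internal states that have decayed. Equations \eqref{Gamma} and \eqref{Duhamel} give $\cN(t)\le\Gamma t$, and therefore
\be
p(t)\le\Gamma\,t\,e^{-S},\qquad \tau\ge\frac{e^{S}}{2\Gamma}.
\label{exp}
\ee
This proves \eqref{main1}. The bound holds at all times and involves neither perturbation theory nor a Markov approximation.

It is also close to the best possible. In Appendix \ref{app:sharp} we give, for every large $D$, a model obeying \textit{(a)--(c)} with $\kappa=2$, $r=1$, $v,j_\alpha\le1$ and $\mu=2$, in which
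\be
\tau\le C\,S\,e^{S}.
\label{upper1}
\ee
In that model the remnant decays into a \emph{single} quantum of Planckian energy. This is consistent with unitarity, because a quantum that can arrive at any of $e^S$ distinguishable times can carry the entropy $S$. Conservation of information alone therefore does not require many photons.

Equation \eqref{exp} extends in three ways. First, it depends on $\kappa$ and $r$ only through the sums defining $v$ and $\Gamma$, so it holds for infinitely many multipoles when these sums converge. Second, it holds for any state with $\varrho\le e^{-S}P_\cG$, whatever the dimension of $\cG$, so the entanglement spectrum need not be flat. Third, if $H$ is changed by an arbitrary self-adjoint term of norm $\delta$, which may violate \textit{(c)}, the same use of \eqref{Duhamel} adds at most $\delta\,t$ to the bound on $p(t)$.

The same trace controls the reverse process. The probability of producing a state of $\cG$ in a time $t$, summed over all $D$ species and over a basis of horizonless initial states, is $\|P_\cG e^{-iHt}(1-\Pi)\|_2^2\le\Gamma t$. The large degeneracy therefore does not enhance the production of a single remnant. Pair creation lies outside the model.

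\subsection{Exactly quantized mass}

Suppose now that all the states of $\cG$ have the same energy $E$, as they do if the minimal area fixes the mass. Then the last factor in \eqref{Duhamel} is a phase, and
\be
X(t)=L(t)\,VP_\cG,\qquad \|L(t)\|\le t,
\ee
with $L(t)=-i\int_0^tds\,e^{-iH(t-s)-iEs}$. The internal states no longer dephase, so a state that couples weakly to the leap stays weakly coupled.

Expand $VP_\cG=\sum_\bn VQ_\bn P_\cG$ and split $X=X_1+X_2$, where $X_1$ collects the terms with $tvu_\bn>1$. Let $\nu$ be the number of these terms and $R$ the projector on the range of $X_1$. By \eqref{terms}, $R$ has rank at most $r\nu$. Since $\|X\|\le2$ and $X=RX+(1-R)X_2$, we have for every $0<q\le1$
\begin{align}
\cN(t)&\le2r\nu+\sum_{tvu_\bn\le1}tv\,u_\bn\nonumber\\
&\le2r\sum_\bn(tv\,u_\bn)^q\le2r\,(tv)^q\,e^{C/q^2}.
\end{align}
For $t\ge e$ we choose $q=(\ln t)^{-1/3}$ and obtain
\be
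\cN(t)\le\exp\big[C(\ln t)^{2/3}\big].
\label{super}
\ee
The number of states that have decayed grows more slowly than any power of the time. Together with \eqref{pN}, this proves \eqref{main2} for large $S$. The conclusion is unchanged if the mass takes a fixed finite number of values, since we can apply \eqref{super} to each level.

The power $3/2$ comes from the number of cloud modes, which grows quadratically with the level $s$ in \eqref{y}. It cannot be improved. In Appendix \ref{app:sharp} we construct, for every large $D$, an exactly degenerate model with the same bounds on the parameters as before, in which
\be
\tau\le\exp\big(C\,S^{3/2}\big).
\label{upper2}
\ee

\subsection{Diffuse emission}

A small decay probability does not by itself exclude radiation, so we bound the emitted energy directly. Write $U=e^{-iHt}$, $U_r=e^{-iH_rt}$ and $\varrho(t)=U\varrho\,U^\dagger$. Since $U_r$ commutes with $P_\cG$,
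\be
\varrho(t)-\varrho=\frac1D\big[X\,(UP_\cG)^\dagger+(U_rP_\cG)\,X^\dagger\big].
\label{drho}
\ee
The whole state, field included, therefore changes by at most $2e^{-S}\cN(t)$ in trace norm.

Let $H_B$ be the field energy in any chosen set of channels and frequencies. The core Hamiltonians are non-negative and the couplings are infinitesimally bounded, so
\be
\|H_B\Psi\|\le\|H_f\Psi\|\le C\big(\|H\Psi\|+\|\Psi\|\big),
\ee
and likewise with $H_r$. Since $\|HUP_\cG\|=\|HP_\cG\|\le\mu+\Gamma$, both $H_BUP_\cG$ and $H_BU_rP_\cG$ have norm at most $C$. Equation \eqref{drho} then gives
\be
\big|\Tr H_B\,[\varrho(t)-\varrho]\big|\le C\,e^{-S}\,\cN(t).
\ee

For a uniform population of independent remnants with number density $\Omega$ and age $t$, the energy density added to the field in any frequency band thus obeys
\be
\rho_{rad}(t)\le C\,\Omega\,t\,e^{-S}.
\label{rad}
\ee
For an exactly quantized mass, the factor $t$ is replaced by $\exp[C(\ln t)^{2/3}]$. This should be compared with the estimate $\rho_{rad}\simeq\Omega\,(1-e^{-t/6m^4})$ of \cite{KPRV}. At $t\sim m^4$, where that estimate converts a finite fraction of the mass into radiation, \eqref{rad} allows a fraction of order $m^4e^{-4\pi m^2}$ at most.

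\section{Dimensionful estimates for primordial holes}

With $m_{Pl}=2.2\times10^{-5}\,$g, the entropy is
\be
S=4\pi\Big(\frac{m}{m_{Pl}}\Big)^2\simeq2.7\times10^{10}\Big(\frac{m}{1\,{\rm g}}\Big)^2 .
\ee
To see how little the constants matter, keep the photon dipoles and quadrupoles and the graviton quadrupoles, so that $\kappa=26$. Allow couplings as large as $j_\alpha=1$ and $v=10^3$. The crude bound \eqref{Gamma} gives $\ln\Gamma<1.29\times10^5$. For the Hubble time $t_H\sim10^{61}t_{Pl}$ we then have
\be
p(t_H)\le\exp\big(1.3\times10^5-S\big).
\ee
This is below $e^{-10^4}$ as soon as
\be
m\ge110\,m_{Pl}\simeq2.4\ {\rm mg},
\ee
and below $10^{-10^{10}}$ for a parent of one gram.

By comparison, survival until today needs $m\gtrsim10^{10}\,$g if $\tau\sim m^4$ \cite{KPRV}, and $m\gtrsim10^{7}\,$g if $\tau\sim m^5$ \cite{Barrau}. The range in which remnants can make up all the dark matter is found in \cite{DCV} to be
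\be
10^{-1}\,{\rm g}\lesssim m\lesssim10^{6}\,{\rm g}.
\ee
Both power laws fail throughout this range, whereas remnants obeying \textit{(a)--(c)} survive in all of it. By \eqref{rad}, their emission is far too weak to be seen. The Hawking radiation of the parent holes, and the constraints that follow from it, are unaffected.

\section{Conclusions}

We have determined the shortest lifetime available to a remnant that decays in a single leap, within the models \textit{(a)--(c)}. For fixed bounds on the couplings, such as those of the examples, it is
\be
\ln\tau_{min}=S+O(\ln S),
\ee
and for an exactly quantized mass
\be
c\,S^{3/2}\le\ln\tau_{min}\le C\,S^{3/2}.
\ee
The rate $m^{-4}$ of gradual emission cannot be carried over to the leap. In these models the area gap and a bright soft background exclude each other, which resolves the tension noted in \cite{Barrau}. A detection of the signals discussed in \cite{KPRV,Barrau} would indicate that one of our hypotheses fails, most directly the hypothesis that the remnant cannot lose energy in small amounts.

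We have neglected recoil, ambient radiation and the self-interaction of the exterior field, and we have not determined the best constant in the $S^{3/2}$ law. Whether full Loop Quantum Gravity makes the remnant stationary in the sense of \textit{(c)} remains open.

\appendix

\section{The bound on the cloud}
\label{app:cloud}

Here we prove \eqref{cloud}. The first step refines the standard fact that asymptotic annihilation operators vanish on bound states \cite{HK,DG}, which has been used to bound ground state degeneracies \cite{Hiroshima}. For a one-particle wave function $f$, put $f_t=e^{-i\omega t}f$ and
\be
\lambda_\pm(f)=\sum_\alpha j_\alpha\int_0^\infty dt\,|\langle g_\alpha,f_{\pm t}\rangle|.
\ee
Let $\mathcal D$ be the set of $\Phi\in\cK\otimes\cF$ such that $\|z^N\Phi\|<\infty$ for all $z>1$. We claim that, for either choice of sign and all $\Phi\in\mathcal D$,
\be
\|P\,a^\dagger(f^1)\cdots a^\dagger(f^n)\,\Phi\|\le\|\Phi\|\prod_{l=1}^n\lambda_\pm(f^l),
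\label{product}
\ee
whenever the factors on the right are finite. We treat the upper sign. The other follows by running time backwards.

Let $W_t=e^{-iH_rt}$. On a vector with $i$ quanta, the $l$th term of its Dyson series has at most $i+l$ quanta and norm at most $(C|t|)^l\,2^{(i+l)/2}/\sqrt{l!}$. The series therefore converges on $\mathcal D$ in each of the norms $\|z^N\cdot\|$. So $W_t$ preserves $\mathcal D$, and we may differentiate in the interaction picture.

Put $A(t)=\prod_la^\dagger(f^l_t)$, and let $A_l(t)$ be the same product without the $l$th factor. The commutator of the coupling with $a^\dagger(f)$ is $\sum_\alpha\langle g_\alpha,f\rangle J_\alpha^\dagger$. Hence
\begin{multline}
W_T^\dagger A(T)W_T\Phi=A(0)\Phi\\
+i\sum_{l,\alpha}\int_0^T\!dt\,\langle g_\alpha,f^l_t\rangle\,W_t^\dagger J_\alpha^\dagger A_l(t)W_t\Phi .
\label{Cook}
\end{multline}
By induction on $n$, this shows that the vectors $\Phi_T=A(T)W_T\Phi$ are bounded uniformly in $T\ge0$. If $\Psi$ has a bounded number of quanta and $n\ge1$, then $A(T)^\dagger\Psi\to0$, because $f_T\to0$ weakly. Such vectors are dense, so $\Phi_T\to0$ weakly. If $\psi$ is a finite sum of eigenvectors, $W_T\psi$ stays in a fixed finite dimensional space. It follows that the scalar product of $\psi$ with the left side of \eqref{Cook} tends to zero.

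Now assume \eqref{product} for $n-1$ factors, the case $n=0$ being trivial. In \eqref{Cook} we may move $J_\alpha^\dagger$ to the right of $A_l(t)$, and $P$ commutes with $W_t$. Using
\be
\sum_\alpha j_\alpha|\langle g_\alpha,f_t\rangle|=-\frac{d}{dt}\lambda_+(f_t),
\ee
we find
\be
\frac{|\langle\psi,A(0)\Phi\rangle|}{\|\psi\|\,\|\Phi\|}\le-\int_0^\infty\!dt\,\frac{d}{dt}\prod_l\lambda_+(f^l_t)=\prod_l\lambda_+(f^l).
\ee
The vectors $\psi$ are dense in the range of $P$, so \eqref{product} follows.

The second step is to find a basis in which $\lambda_+$ or $\lambda_-$ is small. We separate outgoing from incoming modes with the Mellin transform, as in \cite{Perry}, and place the zeros of a rational function geometrically in $\omega$, as in \cite{Newman}. Fix a channel and put $h(x)=e^{x/2}\,\overline{f(e^x)}$. This maps $L^2(\mathbb R_+)$ antiunitarily onto $L^2(\mathbb R)$, and
\be
\langle f_t,g\rangle=\int_{\mathbb R}dx\;h(x)\,e^{x/2}g(e^x)\,e^{ite^x}.
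\label{Mellin}
\ee
The space $L^2(\mathbb R)$ is the orthogonal sum of the Hardy spaces of the upper and lower half planes.

Let $\theta=\pi/6$. We list points $z_1,z_2,\dots$ level by level, where level $s=0,1,\dots$ consists of the $2s+1$ points $i\theta-s,\,i\theta-s+1,\dots,i\theta+s$. The Takenaka--Malmquist functions \cite{Walsh}
\be
h_k(z)=\frac{\sqrt{\theta/\pi}}{z-\bar z_k}\prod_{l<k}\frac{z-z_l}{z-\bar z_l}
\ee
are orthonormal in the upper Hardy space. A function in that space orthogonal to all of them vanishes at each $z_l$, counted with multiplicity. Since $i\theta$ occurs at every level, the system is complete.

On the line $z=x+i\theta$, every factor of the product has modulus at most one. If $|x-\re z_l|\le1/2$, the modulus is at most $(1+16\theta^2)^{-1/2}<1/2$. Each level $s'\ge|x|-1/2$ contains such a point. For $k$ in level $s$ we therefore have
\be
|h_k(x+i\theta)|\le\frac{2^{-s+|x|+1/2}}{2\sqrt{\pi\theta}}.
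\ee
For $t>0$, \eqref{g} allows us to shift the contour in \eqref{Mellin} to this line, where the last exponential has modulus $\exp(-te^x/2)$. Integrating over $t$, the corresponding mode $e_k$ satisfies
\begin{align}
\lambda_+(e_k)&\le2j_\alpha\int dx\,e^{-|x|}\,|h_k(x+i\theta)|\nonumber\\
&\le8j_\alpha2^{-s}=y_k^2/2 .
\end{align}
The complex conjugates of the $h_k$ are a basis of the lower Hardy space, and give modes with the same bound on $\lambda_-$. Together the two families form the basis used in the text.

Finally, a vector in the range of $Q_\bn$ is obtained from a vector of the same norm, in which only the $-$ family is occupied, by applying $\prod_{k\in+}a^\dagger(e_k)^{n_k}/\sqrt{n_k!}$. By \eqref{product},
\be
\|PQ_\bn\|\le\prod_{k\in+}\frac{(y_k^2/2)^{n_k}}{\sqrt{n_k!}} .
\ee
The same holds with the two families exchanged. The geometric mean of the two bounds is \eqref{cloud}.

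\section{The sums over occupation numbers}
\label{app:sums}

Both sums factorize over modes. From $(2y)^{4n}/n!\le e^{16y^4}$ we get
\be
\frac{y^n}{(n!)^{1/4}}\le2^{-n}e^{4y^4}.
\label{one}
\ee
The sum over $n$ of the left side is at most $(1-y)^{-1}\le e^{2y}$ for $y\le1/2$, and at most $2e^{4y^4}$ for $y>1/2$. In both cases it is at most $e^{2y+4y^4}$. We apply this with $y=zy_k$. The sum
\be
\sum_{s\ge0}2(2s+1)x^s=\frac{2(1+x)}{(1-x)^2}
\ee
is less than $40$ for $x=2^{-1/2}$ and equals $40/9$ for $x=1/4$. This gives \eqref{sum1}.

For \eqref{sum2}, choose $s_0\ge1$ such that $y_k\le2^{-s/4}$ at all levels $s\ge s_0$. By \eqref{one}, each of the finitely many modes below $s_0$ contributes a factor at most $C/q$. With $a=q\ln2/4$, the logarithm of the contribution of the others is at most
\be
-\kappa\sum_{s\ge1}6s\ln(1-e^{-as})=\sum_{l\ge1}\frac{6\kappa}{4l\sinh^2(al/2)}\le\frac{6\kappa\,\zeta(3)}{a^2}.
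\ee
This gives \eqref{sum2}.

\section{Models that attain the bounds}
\label{app:sharp}

Here we prove \eqref{upper1} and \eqref{upper2}. All constants in this appendix are absolute. We use two channels, each with form factor $g=\omega^{3/2}(1+\omega)^{-3}$, which obeys \eqref{g}. We take $\cK_0=\mathbb C|0\rangle$, $H_0=H_f$, $J_2=0$ and
\be
V=\epsilon\,|0\rangle\langle\chi|\otimes a^\dagger(g_2).
\ee
We work in the invariant subspace where channel 2 is empty when the horizon is present, and contains one quantum when it is absent.

\subsection{A criterion for decay}

We use Kato's smoothness theorem \cite{Kato,ReedSimon} in the following form. Suppose that $\|\Pi(H-z)^{-1}\Pi\|\le K$ for $\re z$ in an open interval $I$ and $0<\im z<1$. Then
\be
\int dt\,\|\Pi e^{-iHt}\Psi\|^2\le2K\|\Psi\|^2
\ee
for every $\Psi$ with spectral support in $I$.

Suppose also that each normalized basis eigenvector $\psi$ of $\cG$ has its energy $E$ at a distance at least $10\|V\psi\|$ from the complement of $I$. Since $(H-E)\psi=V\psi$, the spectral component of $\psi$ outside $I$ has norm at most $1/10$. The average of $1-p$ over $[0,T]$ is then at most $4K/T+1/50$, so that
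\be
\tau\le10K.
\label{crit}
\ee

To find $K$ we use the Feshbach formula
\be
\Pi(H-z)^{-1}\Pi=(H_r-z-\Sigma)^{-1},
\ee
where
\be
\Sigma=\epsilon^2|\chi\rangle\langle\chi|\otimes\sigma(z-H_f),\quad \sigma(z)=\int_0^\infty\!\frac{g^2\,d\omega}{\omega-z}.
\ee
Extended by zero, $g^2$ is Lipschitz and integrable, so $\sigma$ is bounded in the upper half plane. Its imaginary part is positive, and exceeds a constant for $1/4\le\re z\le3$ and $0<\im z<1$.

Let $\Theta$ project on $H_f\le1/2$, and let $B=\langle\chi|\otimes\Theta$. For a vector $\xi$ put $w=(H_r-z-\Sigma)\xi$. If $3/4\le\re z\le3$, the imaginary part of $\langle\xi,w\rangle$ gives
\be
\epsilon^2\|B\xi\|^2\le C\|w\|\,\|\xi\|.
\label{diss}
\ee
In each model it remains to prove $\|\xi\|\le K\|w\|$.

\subsection{Equally spaced levels}

Take $\cK=\mathbb C^D$ with energies $E_i=1+i/D$ for $i=1,\dots,D$. Set $J_1=0$, $\chi=D^{-1/2}\sum_i|i\rangle$ and $\epsilon^2=1/\ln D$. Let $\cG$ be $\cK$ times the vacuum, leave channel 1 empty, and take $I=(3/4,3)$. The distance condition holds for large $D$.

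Put $b=\langle\chi,\xi\rangle$, so that $w_i=(E_i-z)\xi_i-\epsilon^2\sigma(z)\,b/\sqrt D$. If $i_0$ is the level nearest to $\re z$, then $|E_i-z|\ge|i-i_0|/2D$. Hence
\be
\sum_{i\ne i_0}|\xi_i|\le CD\|w\|+C\epsilon^2\sqrt D\,\ln D\;|b| .
\ee
Also $|\xi_{i_0}|\le\sqrt D\,|b|+\sum_{i\ne i_0}|\xi_i|$. With \eqref{diss}, these give
\be
\|\xi\|\le CD\|w\|+C\big(D\ln D\,\|w\|\,\|\xi\|\big)^{1/2}.
\ee
Thus $K=CD\ln D$, and \eqref{crit} proves \eqref{upper1}.

\subsection{Degenerate levels}

Now the states must be distinguished by their clouds. Let $n$ be large, and put
\be
h=n^{-1/2},\qquad E_l=\frac{e^{-lh}}{4n}\quad(l=1,\dots,n).
\ee
Let $A$ run over the sequences $1\le A_1\le\dots\le A_n\le n$. Their number $M=\binom{2n-1}{n}$ lies between $2^{n-1}$ and $4^n$. For each $A$, couple $n$ two-level systems to channel 1 by
\begin{multline}
H_A(\eta)=H_f+\sum_iE_{A_i}\sigma_i^+\sigma_i^-\\
+\eta\sum_i\big[\sigma_i^+a^\dagger(g_1)+\sigma_i^-a(g_1)\big].
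\end{multline}
We restrict to the invariant sector where the number of quanta equals the number of raised spins.

At $\eta=0$ this sector has a simple eigenvalue $0$, with eigenvector $\psi_0$, and the rest of the spectrum lies at or above $E_n$. For complex $|\eta|\le\eta_0=E_n/(100\,n^{3/2})$ the coupling has norm less than $E_n/200$. Analytic perturbation theory gives an eigenvalue $e_A(\eta)$ and an analytic eigenvector $\psi_A(\eta)$, with $\langle\psi_0,\psi_A\rangle=1$ and $\|\psi_A\|\le2$. For real $\eta$ the gap above $e_A$ is at least $E_n/2$.

Let $\Phi_A(\eta)$ be the component of $\psi_A$ with all spins raised, and put $f_l=g/(\omega+E_l)$. To lowest order only the raising terms contribute to $\Phi_A$. If the lowering terms are dropped, the eigenvector is exactly $\prod_i[1-\eta\,\sigma_i^+a^\dagger(f_{A_i})]\psi_0$. Hence
\be
\Phi_A=(-\eta)^n\prod_ia^\dagger(f_{A_i})|{\rm vac}\rangle+O(\eta^{n+1}).
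\label{lead}
\ee
We show that, for a suitable real $\eta$, at least half of these vectors are quantitatively independent.

Let $f_l'$ be $f_l$ restricted to $\omega\le1/2n$, and let $G$ be the Gram determinant of $f'_1,\dots,f'_n$. By Andr\'eief's identity,
\be
G=\int d^nx\,\prod_lg(x_l)^2\,\Big(\det\frac1{x_l+E_{l'}}\Big)^2,
\ee
where the integral runs over $1/2n>x_1>\dots>x_n>0$. Restrict it to $E_l\le x_l\le e^{h/2}E_l$. In Cauchy's formula for the determinant, the diagonal factors $(x_l+E_l)^{-1}$ exceed one, and each pair $l<l'$ contributes
\be
\frac{(x_l-x_{l'})(E_l-E_{l'})}{(x_l+E_{l'})(x_{l'}+E_l)}\ge e^{-h/2}\tanh^2\frac{(l'-l)h}{4}.
\ee
Comparison with an integral gives $\sum_{i\ge1}\ln\coth(ih/4)\le\pi^2/2h$. The product over pairs is therefore at least $\exp(-hn^2/4-\pi^2n/h)$. The measure contributes at least $(c\,hE_n^4)^n$. Altogether,
\be
G\ge e^{-Cn^{3/2}}.
\ee

Let $\Psi_{A'}$ be an orthonormal basis of the span of the $M$ vectors $\prod_ia^\dagger(f'_{A_i})|{\rm vac}\rangle$. This span lies in the range of $\Theta$. By \eqref{lead}, the function
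\be
F(\eta)=\eta^{-nM}\det\,\langle\Psi_{A'},\Phi_A(\eta)\rangle
\ee
is analytic for $|\eta|\le\eta_0$. The $n$th symmetric power of an $n\times n$ matrix $T$ has determinant $(\det T)^M$, and the normalization factors of the occupation number states are at least one. So $|F(0)|\ge G^{M/2}$. Hadamard's inequality on the boundary circle gives $|F|\le(2\eta_0^{-n})^M$ throughout the disk.

The subharmonic function $\ln|F|/(Mn^{3/2})$ is thus at most $C$ in the disk and at least $-C$ at its centre. Slit the disk along $[\eta_0/4,\eta_0/2]$, and let $\varpi>0$ be the harmonic measure of the slit seen from the centre, which is an absolute constant. By the two-constant theorem \cite{Ransford}, the value at the centre is at most $\varpi$ times the maximum on the slit, plus $(1-\varpi)C$. Hence there is a real $\eta$ on the slit with $|F(\eta)|\ge e^{-C'Mn^{3/2}}$. We fix this $\eta$.

The vectors $\phi_A=\Theta\Phi_A/\|\psi_A\|$ have norm at most one. The volume they span is at least $2^{-M}\eta^{nM}|F(\eta)|$, and therefore at least $\delta^{M/2}$, where $\delta=e^{-C''n^{3/2}}<1$. Following the maximal volume method \cite{GE}, choose the set of labels $\mathcal A$ that maximizes
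\be
\delta^{-|\mathcal A|}\,{\rm vol}\{\phi_A:A\in\mathcal A\}.
\ee
All these volumes are at most one, so comparison with the full set gives $D'\equiv|\mathcal A|\ge M/2$. Comparison with the sets obtained by deleting one label shows that each selected $\phi_A$ is at a distance at least $\delta$ from the span of the others. Consequently, for all coefficients $c_A$,
\be
\Big\|\sum_{A\in\mathcal A}c_A\phi_A\Big\|\ge\frac{\delta}{\sqrt{D'}}\,\|c\|.
\label{indep}
\ee

We can now define the model. Take $\cK=\mathbb C^{\mathcal A}\otimes(\mathbb C^2)^{\otimes n}$ and
\begin{align}
H_r&=\bigoplus_{A\in\mathcal A}\big[H_A(\eta)-e_A+1\big],\\
\chi&=\frac1{\sqrt{D'}}\sum_{A\in\mathcal A}|A\rangle|{\uparrow\cdots\uparrow}\rangle .
\end{align}
This satisfies \textit{(a)} and \textit{(b)}, with $\|J_1\|\le n\eta\le1$. The vectors $|A\rangle\psi_A$ all have energy $1$. Call their span $\cG'$. The restriction to our sector is compatible with the leap, if we require $n$ quanta in channel 1 when the horizon is absent. In this sector $H_r\ge1+E_n/2$ on the complement of $\cG'$. By \eqref{indep}, $\|B\xi\|\ge\beta\|\xi\|$ on $\cG'$, with $\beta=\delta/D'$.

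Take $I=(1-E_n/4,\,1+E_n/4)$, and split $\xi=\xi_\parallel+\xi_\perp$ with respect to $\cG'$. Then
\begin{align}
\tfrac14E_n\|\xi_\perp\|&\le\|w\|+C\epsilon^2\|\xi\|,\\
\beta\|\xi_\parallel\|&\le\|B\xi\|+\|\xi_\perp\|.
\end{align}
Combining these with \eqref{diss} gives
\be
\|\xi\|\le\frac{C}{\beta\epsilon}\sqrt{\|w\|\,\|\xi\|}+\frac{C}{\beta E_n}\big(\|w\|+\epsilon^2\|\xi\|\big).
\ee
Choose $\epsilon=c\,\beta E_n$ with $c$ small. Then the distance condition holds and the last term can be absorbed on the left. We obtain $K=C(\beta\epsilon)^{-2}\le e^{Cn^{3/2}}$.

Finally, given $D$, take the least $n$ with $2^{n-2}\ge D$, and let $\cG$ be spanned by any $D$ of the vectors $|A\rangle\psi_A$. Since $n\le CS$, \eqref{crit} proves \eqref{upper2}.

\end{document}
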